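# A short proof that recognizing xyz graphs is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eppstein proved that it is NP-complete to decide whether a graph is an xyz graph. We give a short proof that assumes only the NP-completeness of graph 3-colouring. We first encode 3-colouring in a graph of maximum degree three, using 4-cycles and explicit coordinates. We then make that graph cubic by joining copies of it indexed by a binary vector space.

## 1. Introduction

Graphs are finite and simple. A **drawing** of a graph places its vertices at distinct points of $\mathbb R^3$ so that

- two vertices are adjacent if and only if they lie on a common axis-parallel line, and
- no axis-parallel line contains three vertices.

The **direction** of an edge is the coordinate (1, 2 or 3) in which its ends differ. Edges at a common vertex have different directions.

An **xyz graph** is a cubic graph that has a drawing. Equivalently, it is the graph of a finite point set that meets every axis-parallel line in zero or two points.

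**Theorem (Eppstein [1]).** *It is NP-complete to decide whether a given graph is an xyz graph.*

### Previous work

The only earlier proof I know is Eppstein's. It reduces from 3-colouring and, as presented in the arXiv version of [1], uses:

1. a correspondence between xyz graphs and face-3-coloured polyhedral embeddings in surfaces;
2. an existence and uniqueness theorem for these embeddings of planar graphs;
3. a connector gadget, whose rigidity is proved by a four-case analysis;
4. a surgery lemma for attaching connectors;
5. a 32-vertex flip gadget with two embeddings in the torus;
6. an edge gadget made of three connectors and two flip gadgets.

Milanič, Muršič and Mydlarz [5] proved that recognizing induced subgraphs of $d$-dimensional Hamming graphs is NP-complete for every fixed $d\ge3$, even for bipartite graphs. For $d=3$ and bipartite graphs, this is the question of whether a drawing exists. Their statement does not give the Theorem, because the graphs need not be cubic: a line may contain just one vertex.

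### What is new

The Theorem is Eppstein's, and the contribution here is the proof. Its main new step is Lemma 2: *any* graph of maximum degree at most three can be made cubic, in polynomial time, without changing whether it has a drawing. The reduction itself therefore need not produce a cubic graph, and chains of 4-cycles suffice (Lemma 1). These two lemmas, both proved in full, replace items 1–6.

Several ideas are borrowed.

- As I recall it, the reduction in [5], which starts from edge colouring, also uses 4-cycles to transmit directions.
- Using components of two-direction subgraphs as coordinates appears in [1, 4].
- The construction in Lemma 2 is a voltage cover [3]. Eppstein uses binary covers for another purpose, to cover a given map by a polyhedral one. Here only the *missing* edges receive nonzero voltages. This keeps the input as an induced subgraph, which is what makes the construction a reduction.
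- The greedy choice of vectors is Varshamov's argument from coding theory [6].

### A convention

Only equalities between coordinates matter in a drawing. We may therefore use arbitrary symbols as coordinate values. For an $n$-vertex graph, the values in each coordinate can always be renamed as integers in $\{1,\dots,n\}$.

## 2. From colourings to drawings

**Lemma 1.** *Given a graph $H$, one can construct in polynomial time a graph $F$ of maximum degree at most three that has a drawing if and only if $H$ is 3-colourable.*

**Proof.** For each edge $e$ of $H$, create a vertex $w_e$. For each non-isolated vertex $v$ of $H$, with incident edges $e_1,\dots,e_r$, create

- disjoint 4-cycles $a_ib_ic_id_i$ for $1\le i\le r$, called the *squares* of $v$;
- edges $c_ia_{i+1}$ for $1\le i<r$, which join these squares into a chain;
- edges $b_iw_{e_i}$ for $1\le i\le r$.

We suppress $v$ in this notation. The resulting graph is $F$.

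*A drawing gives a colouring.* No cycle uses a direction exactly once, since that coordinate must return to its initial value. Hence a square alternates between two directions, and every edge leaving it has the third direction. Consecutive squares of $v$ are joined by an edge, so this third direction is the same for all squares of $v$. Call it $\chi(v)$. For an edge $e=uv$ of $H$, the two edges at $w_e$ have directions $\chi(u)$ and $\chi(v)$. Thus $\chi(u)\ne\chi(v)$.

*A colouring gives a drawing.* Let $\chi:V(H)\to\{1,2,3\}$ be a proper colouring. Use the edges of $H$ as symbols, and place $w_e$ at $(e,e,e)$. For each $v$, take fresh symbols $e_0,e_{r+1}$ and fresh *heights* $h_1,\dots,h_r$. The corners of the $i$th square of $v$ get the value $h_i$ in coordinate $\chi(v)$. Their other two coordinates, in order, are the following pairs:

$$
a_i:(e_i,e_{i-1}),\qquad b_i:(e_i,e_i),\qquad c_i:(e_{i+1},e_i),\qquad d_i:(e_{i+1},e_{i-1}).
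$$

Each square is now an axis-parallel rectangle, and each edge leaving a square of $v$ has direction $\chi(v)$. As $\chi$ is proper, the edges at every vertex of $F$ have different directions. It remains to show that two distinct vertices agreeing in at least two coordinates are adjacent. This also rules out coincident vertices and three vertices on an axis-parallel line.

The claim is clear for two corners of one square, and distinct vertices $w_e,w_f$ agree nowhere. Two cases remain.

- **A corner and a vertex $w_e$.** They differ in the coordinate holding the corner's height, so the corner's pair must be $(e,e)$. The corner is then some $b_i$ with $e_i=e$, which is adjacent to $w_e$.
- **Corners of different squares,** belonging to $u$ and $v$. Each height occurs in only one square, so the corners differ in coordinate $\chi(u)$ and in coordinate $\chi(v)$. Hence $\chi(u)=\chi(v)$, and the two pairs are equal. Distinct vertices of $H$ of the same colour are nonadjacent and so share no symbol. Therefore $u=v$. The only equal pairs within one chain are those of $c_i$ and $a_{i+1}$, and these corners are adjacent. ∎

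## 3. Making the graph cubic

**Lemma 2.** *Given a graph $F$ of maximum degree at most three, one can construct in polynomial time a cubic graph $G$ that has a drawing if and only if $F$ does.*

**Proof.** Let $F$ have $n\ge1$ vertices. Attach $3-\deg v$ *stubs* (dangling half-edges) to each vertex $v$. Let $\Gamma=\mathbb F_2^k$, where $k$ is least with $2^k>(3n)^3$. Then $|\Gamma|=O(n^3)$.

Give the stubs labels in $\Gamma$ one at a time, choosing each label not to be a sum of at most three earlier labels. The empty sum $0$ is included. There are fewer than $3n$ earlier labels, so at most $(3n)^3$ vectors are forbidden, and a choice always exists. By construction,

$$
\text{the labels of any four or fewer stubs are linearly independent.}\tag{$*$}
$$

The graph $G$ has vertex set $V(F)\times\Gamma$. For every $g\in\Gamma$, join

- $(v,g)$ to $(w,g)$ whenever $vw$ is an edge of $F$;
- $(v,g)$ to $(v,g+\lambda)$ whenever $v$ has a stub labelled $\lambda$.

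The labels are distinct and nonzero, and $\lambda+\lambda=0$, so $G$ is simple and cubic. It is built in polynomial time. The set $V(F)\times\{0\}$ induces a copy of $F$, so a drawing of $G$ restricts to a drawing of $F$.

Conversely, fix a drawing of $F$. At each vertex, assign the unused directions to the stubs, so that every vertex has exactly one edge or stub in each direction.

Let $C_i(v)$ be the component containing $v$ after all edges and stubs of direction $i$ are deleted. Coordinate $i$ is constant on $C_i(v)$. Every vertex retains exactly two of its three edges and stubs, so $C_i(v)$ is either a cycle with no stubs or a path, possibly a single vertex, with two stubs. Let $W_i(v)\subseteq\Gamma$ be the span of the labels of its stubs. Define the $i$th coordinate of $(v,g)$ to be the symbol

$$
\bigl(\,C_i(v),\ g+W_i(v)\,\bigr).
$$

Let $\{i,j,\ell\}=\{1,2,3\}$. A vertex $(u,g')$ lies on the line through $(v,g)$ in direction $\ell$ exactly when

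$$
u\in C_i(v)\cap C_j(v)\quad\text{and}\quad g'-g\in W_i(v)\cap W_j(v).
$$

We determine both intersections. A common vertex of $C_i(v)$ and $C_j(v)$ agrees with $v$ in coordinates $i$ and $j$ of the drawing of $F$. So the common vertices are $v$ and its neighbour in direction $\ell$, if it has one. The common stubs are the stubs of direction $\ell$ at these vertices. The two components have at most four stubs altogether, so by $(*)$ the space $W_i(v)\cap W_j(v)$ is spanned by the labels of the common stubs. Hence:

- If $v$ has an edge $vw$ in direction $\ell$, there is no common stub. The line contains exactly $(v,g)$ and $(w,g)$.
- If $v$ has a stub labelled $\lambda$ in direction $\ell$, this is the only common stub. The line contains exactly $(v,g)$ and $(v,g+\lambda)$.

Thus each of the three axis-parallel lines through a vertex of $G$ contains exactly one other vertex, and these are its three distinct neighbours. No two vertices occupy the same point, since one would then lie on all three lines through the other. We have a drawing of $G$. ∎

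## 4. Proof of the Theorem

The problem is in NP: guess coordinates in $\{1,\dots,n\}^3$, and check that the graph is cubic and that the coordinates form a drawing.

Graph 3-colourability is NP-complete [2]. Given a graph $H$, which we may assume has an edge, apply Lemma 1 and then Lemma 2. This produces in polynomial time a cubic graph that is an xyz graph if and only if $H$ is 3-colourable. ∎

**Remark (not needed for the Theorem).** If $H$ has $m$ edges, then $F$ has $9m$ vertices and $G$ has $O(m^4)$. Eppstein's reduction has linear size. Ours can be made linear too, though with a very large constant.

In the drawing constructed in Lemma 1, a given symbol occurs in a given coordinate at no more than nine vertices. The maximum is for an edge $e$, which occurs at $w_e$ and at up to four corners for each end of $e$. So each $C_i(v)$ has at most nine vertices, and Lemma 2 needs $(*)$ only for stubs at pairwise distance at most 16 in $F$. Since $F$ has bounded degree, a greedy colouring with a constant number $k$ of colours gives different colours to any two stubs that close. Use the corresponding unit vectors of $\mathbb F_2^k$ as labels. Then $G$ has $O(m)$ vertices, and the rest of the proof is unchanged.
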